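# Positive Regular Predicates and Two-Variable Logic on Finite and Infinite Data Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guha, Manuel and Rishal studied two-variable logic on finite data words with guarded regular predicates, and classified it by the monoid recognising the predicates. We solve a finer problem, in which each predicate is allowed positively, negatively, or both, and in which words may be infinite. For every finite family of regular predicates with prescribed polarities, exactly one of two cases occurs. Either satisfiability is Ackermann-complete on both finite and infinite data words, or it is $\Sigma^0_1$-complete on finite words and $\Sigma^1_1$-complete on infinite words. One can decide which case holds. For ordered semigroups the criterion is an explicit system of inequalities. Polarity moves the frontier: all polynomials of group languages can be added positively to any decidable case, and this expresses a property that no decidable case with unrestricted negation can express.

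## 1 Introduction

A *data word* is a nonempty sequence, finite or of length $\omega$, whose positions carry a letter from a finite alphabet $\Sigma$ and a value from an infinite domain. We write $x\sim y$ when $x$ and $y$ carry the same value. The equivalence classes of $\sim$ are called *classes*, and $x\oplus1=y$ means that $y$ is the next position in the class of $x$.

The logic $\mathrm{EMSO}^2[\Sigma,<,+1,\sim,\oplus1]$ has sentences $\exists\overline X\,\varphi$, where $\overline X$ are set variables and $\varphi$ is first-order with two variables. It is decidable on finite and on infinite data words [4]. Guha, Manuel and Rishal [9] enriched it with the following predicates.

**Definition 1 (Regular predicates).** Let $\mathcal F$ be a finite family of regular languages over an alphabet $A$. A sentence comes with one map $\Sigma\times2^{\overline X}\to A$, which labels the positions by $A$. For $L\in\mathcal F$, the atom $L(x,y)$ holds if $x<y$ and the $A$-word strictly between $x$ and $y$ belongs to $L$. Its *guarded* form $\widetilde L(x,y)$ is $x\sim y\wedge L(x,y)$.

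We write $\mathrm{EMSO}^2[\mathcal F^+]$ for the extension of $\mathrm{EMSO}^2[\Sigma,<,+1,\sim,\oplus1]$ in which these atoms occur only *positively*, that is, under an even number of negations. Its fragment with only guarded atoms is $\mathrm{EMSO}^2[\widetilde{\mathcal F}^+]$. The other atoms may be negated freely, and $\Sigma$ is part of the input.

To allow negative occurrences of $L$, one puts $A^*\setminus L$ in $\mathcal F$. Thus Definition 1 covers every assignment of polarities. The logics of [9] correspond to families closed under complement.

**Example 2.** Let $A=\{a,b,c\}$, $L_a=A^*aA^*$ and $L_b=A^*bA^*$. The sentence
$$\forall x\forall y\,\big(x\oplus1=y\to L_a(x,y)\wedge L_b(x,y)\big)$$
says that two independent clocks both tick between any two actions of a process. Negating the two predicates turns them into zero tests of two counters, and the logic becomes undecidable [9]. The recognising monoid does not distinguish these two uses.

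Our criterion measures how many pairs of positions lose a predicate when they are pulled apart. The *cut* $z$ is the gap following position $z$. A pair $(x,y)$ *crosses* it if $x\le z<y$.

**Definition 3 (Narrow family).** Let $t\in A^+$, and let $t^{\mathbb Z}$ be its bi-infinite repetition. A pair $x<y$ of positions of $t^{\mathbb Z}$ is *fragile* if, for some $L\in\mathcal F$, the atom $L(x,y)$ holds and $L(x,y+n!\,|t|)$ fails for all large $n$. The *width* of a cut is the largest number of pairwise disjoint fragile pairs crossing it. The family $\mathcal F$ is *narrow* if there is $K$ such that every $t^{\mathbb Z}$ has a cut of width at most $K$.

**Example 4.** The family $\{L_a,L_b\}$ has no fragile pairs. It stays narrow when $A^*\setminus L_a$ is added: fragile pairs then exist only if $t$ contains $a$, and the cut following an $a$ has width at most one. The family $\{A^*\setminus L_a,A^*\setminus L_b\}$ is not narrow, as the words $t=c^mac^mb$ show.

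### Our Contributions

We prove the following dichotomy.

**Theorem 5.** *Let $\mathcal F$ be a finite family of regular languages.*

1. *If $\mathcal F$ is narrow, satisfiability of $\mathrm{EMSO}^2[\mathcal F^+]$ is Ackermann-complete, both on finite and on infinite data words.*
2. *Otherwise, it is $\Sigma^0_1$-complete on finite data words and $\Sigma^1_1$-complete on infinite data words.*

*Both statements also hold for $\mathrm{EMSO}^2[\widetilde{\mathcal F}^+]$. Given automata for $\mathcal F$, one can decide whether $\mathcal F$ is narrow.*

Ackermann-completeness refers to the class $\mathbf F_\omega$ and primitive recursive reductions [17].

The algebraic counterpart of polarity is order. Let $S$ be a finite *ordered semigroup*, that is, a semigroup with a partial order compatible with multiplication. Let $\eta:S^+\to S$ be evaluation, and let $\mathcal F_S$ consist of the languages $\eta^{-1}(P)$ with $P\subseteq S$ upward closed. Each sentence chooses its own map into $S$, so this covers all morphisms into $S$. The empty factor is immaterial, since $x+1=y$ detects it.

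Write $s^\pi$ for the idempotent power of $s$. A *cycle* is a sequence $s_1,\dots,s_n$, indexed modulo $n$, for which there are idempotents $e_i$ with $s_i=e_is_ie_{i+1}$. In a monoid every sequence is a cycle. The term $s_i$ is a *pivot* if
$$s_i\le(s_is_{i+1}\cdots s_{i+n-1})^\pi s_i .$$

**Theorem 6.** *The family $\mathcal F_S$ is narrow if and only if every cycle of $S$ has a pivot.*

When the order is equality, this answers the question about semigroups left open in [9]. Restricting further to aperiodic monoids, guarded predicates and finite words gives the linear band criterion of [9]. For monoids with nontrivial subgroups that criterion needs a correction (Corollary 22).

Nontrivial orders give new decidable logics (Corollary 24). One of them defines a language that is out of reach of every decidable case with unrestricted negation (Proposition 26).

The upper bound rests on a difference between two kinds of requirement. Forcing a data value to return *before* an event takes a zero test. Forcing it to *wait* for an event does not. We show that narrow predicates can be described by nested deadlines, arbitrary waiting conditions, and a bounded number of remembered data values.

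### Related Works

**Automata on Data Words.** Our automata extend the data automata of [4]. Class automata [5] and the equivalent set automata [9] have undecidable emptiness. Counter automata with nested zero tests [16] were applied to nested data by Björklund and Bojańczyk [2], to a subclass of class automata by Wu [19], and to ordered set automata in [9]. We use them too, with the complexity bound of Guttenberg, Czerwiński and Lasota [10]. Lemma 12 adapts the simulation of registers by data automata due to Björklund and Schwentick [3].

**Logics on Data Words.** The closest work is [9]. Our use of Scott normal form, and the idea of witnessing an infinite run by a repeatable finite one, follow [4].

**Factorisation Forests.** Lopez [13] uses Simon's theorem [18] and an analysis of idempotent products to decide labelled well-quasi-ordering for graphs interpreted in words. That work extends a result of Daligault, Rao and Thomassé [8]. Section 3.2 follows the same general strategy.

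### Organisation of the Paper

Section 2 defines deadline automata and decides their emptiness. Section 3 translates the logic of a narrow family into them. Section 4 proves Theorems 5 and 6. Section 5 compares positive and unrestricted predicates, and Section 6 concludes.

## 2 Deadline Automata

Let $[k]=\{1,\dots,k\}$. A subset of $\Gamma^+\cup\Gamma^\omega$ is *regular* if it is accepted by a nondeterministic automaton with final states for finite words and Büchi states for infinite words. By Büchi's theorem these are effectively the MSO-definable sets.

**Definition 7 (Deadline automaton).** A *deadline automaton* consists of a finite alphabet $\Gamma$ with a map $\Gamma\to\Sigma$, regular sets $G,C\subseteq\Gamma^+\cup\Gamma^\omega$, a number $k$, and maps
$$\mathrm{lev}:\Gamma\to\{0,\dots,k\},\qquad \mathrm{dl}:\Gamma\to[k+1],\qquad \mathrm{sig},\mathrm{wait}:\Gamma\to2^{[k]}.$$
These give a letter's level, deadline, emitted signals and awaited signals. A data word is accepted if its $\Sigma$-labelling lifts to a $\Gamma$-labelling such that:

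- (i) the whole $\Gamma$-word is in $G$;
- (ii) the $\Gamma$-word of every class is in $C$;
- (iii) whenever $x\oplus1=y$,
$$\max_{x\le z<y}\mathrm{lev}(z)<\mathrm{dl}(x)\qquad\text{and}\qquad \mathrm{wait}(x)\subseteq\bigcup_{x\le z<y}\mathrm{sig}(z).$$

An *ordered multicounter automaton* has finitely many states and a linearly ordered finite set of counters over $\mathbb N$. It can increment a counter, decrement a positive counter, or test that all counters in an initial segment are zero. It starts with zero counters and accepts in a final state with zero counters.

**Proposition 8 ([16, 10]).** *Emptiness of ordered multicounter automata is decidable, and belongs to $\mathbf F_\omega$.*

**Theorem 9.** *Whether a deadline automaton accepts some finite data word, and whether it accepts some infinite data word, are both in $\mathbf F_\omega$.*

*Proof.* Fix automata for $G$ and $C$. We represent a class that has begun and will occur again by a *token*. A token lies in a *place* $(q,d,U)$, where $q$ is a state of the automaton for $C$, $d\in[k+1]$ and $U\subseteq[k]$. Runs start in an initial state for $G$, without tokens. A *step* with letter $\gamma$ has four stages.

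1. The automaton for $G$ reads $\gamma$.
2. A token is created with an initial state $q$, or is taken from a place $(q,d,\emptyset)$. It follows a $\gamma$-transition to a state $q'$ and is put in $(q',\mathrm{dl}(\gamma),\mathrm{wait}(\gamma))$. If $q'$ is final, it may be discarded instead.
3. Any number of tokens move from their places $(q,d,U)$ to $(q,d,U\setminus\mathrm{sig}(\gamma))$.
4. All places with $d\le\mathrm{lev}(\gamma)$ are tested for emptiness.

Put two positions in the same class if stage 2 handles the same token at both. Then (iii) holds. Conversely, a labelling satisfying (iii) can be followed by moving every token in stage 3.

Hence some finite word is accepted exactly when some nonempty run ends in a final state for $G$, without tokens. Use one counter per place, ordered by $d$. Stage 4 tests an initial segment. Stage 3 needs no test, since it need not move all tokens. Proposition 8 now settles the finite case.

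For the infinite case, say that a token *progresses* when stage 2 discards it or takes it to a Büchi state. Call an infinite run *fair* if it visits Büchi states for $G$ infinitely often, and every token present at any time progresses later. Some infinite word is accepted exactly when a fair run exists.

A configuration is a pair $(s,\mathbf c)$ of a state for $G$ and a vector of token counts. A *loop* is a nonempty finite run from $(s,\mathbf c)$ to $(s,\mathbf c')$ such that:

- (a) it visits a Büchi state for $G$;
- (b) $\mathbf c\le\mathbf c'$, and both vectors have the same support $T$;
- (c) it tests no place of $T$;
- (d) for each $p\in T$, some token initially in $p$ progresses.

**Claim 10.** *A fair run exists if and only if some loop starts in a reachable configuration.*

Given a fair run, let $\ell$ be the largest level occurring infinitely often. Consider the configurations that follow steps of level $\ell$, after all steps of higher level. Their places with $d\le\ell$ are empty. By Dickson's lemma, infinitely many of them have the same state and support and form a nondecreasing sequence. The run from the first of these to a sufficiently late one is a loop.

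Conversely, repeat a loop forever. After $n$ rounds the vector is $\mathbf c+n(\mathbf c'-\mathbf c)$, which has support $T$. By (c), the surplus tokens can stay idle during the next round.

It remains to assign the roles fairly. The *date* of a token is the last step at which it was created or progressed. Distinct tokens have distinct dates. In each round and for each $p\in T$, give the role in (d) to the token of $p$ with the earliest date. Then the token with the earliest date overall progresses in that round. If some token never progressed again, the finite number of tokens with an earlier date would decrease in every round, which is impossible. This proves the claim.

An ordered multicounter automaton finds a reachable loop as follows. It first simulates a run while keeping an untested copy of every counter. It then freezes the copies, stores the state $s$, guesses $T$, and moves one token from each place of $T$ into its finite control. It continues the simulation with these tokens taking part like the others, and returns each to the counters once it has progressed, unless it was discarded. The finite control checks (a), (c), (d), and the return to $s$ after at least one step.

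Finally, for each $p\in T$, it repeatedly decrements the counter of $p$, either alone or together with its copy. All counters can reach zero exactly when (b) holds. Proposition 8 applies again. ∎

## 3 From $\mathrm{FO}^2$ with Positive Regular Predicates to Deadline Automata

We pass through a formalism that separates conditions on the underlying string from conditions on single classes.

**Definition 11 (Specification).** An *$\mathcal F$-specification* consists of a finite alphabet $\Gamma$ with maps to $\Sigma$ and $A$, and two MSO sentences over $\Gamma$ and $<$. They are called the *string condition* and the *class condition*. The class condition may also use the predicates of $\mathcal F$ positively.

A data word satisfies the specification if some lifting to $\Gamma$ satisfies the string condition, and each of its classes satisfies the class condition. In the latter, quantifiers range over the class, while $L(x,y)$ is evaluated in the whole word.

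### 3.1 From Formulas to Specifications

A *window system of degree $k$* assigns to each position $x$ an interval $I_x\ni x$, so that every position lies in $I_x$ for at most $k$ positions $x$. We call $I_x$ the *window* with *centre* $x$. Positions $x,y$ are *close* if $y\in I_x$ or $x\in I_y$.

Processing windows greedily by their left ends distributes them over $k$ *tracks*, each consisting of disjoint windows. A window system is therefore encoded by boundedly many unary labels. Validity of the encoding and closeness are MSO-definable on the labelled string.

**Lemma 12.** *For each $k$, a specification without regular predicates can guess an arbitrary window system of degree $k$, and verify further labels, so that:*

1. *on close pairs, $\sim$ is MSO-definable in the labelled string;*
2. *on pairs from one class, closeness is MSO-definable in the labelled word of that class.*

*Proof.* We treat each track separately. Guess a set $B$ that contains the centres of its windows and is contained in their union. We shall verify that $B\cap I_x=\{z\in I_x:z\sim x\}$ for each of these windows. This gives (1).

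Label a position of $B$ as a *sender* if its window has a later position of $B$, and as a *receiver* if its window has an earlier one. Give each window one of five colours, written on all its positions. The string condition checks these labels. The class condition requires:

- (a) every receiver has a class predecessor, which is a sender;
- (b) a position of $B$ that is not a receiver has no class predecessor of its own colour, and one that is not a sender has no class successor of its own colour.

The senders $s_n$ and receivers $r_n$, listed in increasing order, satisfy $s_n<r_n\le s_{n+1}$. The class predecessor map is injective. So (a) implies, by induction, that $s_n\oplus1=r_n$. Thus $B\cap I_x$ consists of consecutive members of the class of $x$. By (b), this sequence cannot be extended inside $I_x$. Hence $B$ is the intended set.

Conversely, the intended set satisfies (a). For (b), each window names at most two other windows whose colours must differ from its own. Every finite subgraph of the resulting graph has a vertex of degree at most four. Five colours therefore suffice, by compactness when the word is infinite.

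For (2), let $x\sim y$ and use the track of $I_x$. If $x<y$, then $y\in I_x$ exactly when all class members in $(x,y]$ are receivers. If $y<x$, then $y\in I_x$ exactly when all class members in $[y,x)$ are senders. ∎

**Proposition 13.** *For every $\mathcal F$, each sentence of $\mathrm{EMSO}^2[\mathcal F^+]$ is effectively equivalent to an $\mathcal F$-specification.*

*Proof.* Push negations to the atoms. Repeatedly replace an innermost quantified subformula $Qy\,\chi(x,y)$ by a fresh unary atom $R(x)$, and add the conjunct $\forall x\,Qy\,(\neg R(x)\vee\chi)$. One implication suffices because the subformula occurs positively. After absorbing the unary predicates into the labels, we have a conjunction of sentences $\forall x\forall y\,\chi$ and $\forall x\exists y\,\chi$. Here $\chi$ is quantifier-free and positive in $\mathcal F$.

Let $\chi^\circ$ result from $\chi$ by evaluating the atoms $\sim$ and $\oplus1$ as if $x\not\sim y$. It is an MSO-definable relation on the string.

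*Choice of windows.* Fix a morphism into a finite monoid that recognises $\{\varepsilon\}$ and all of $\mathcal F$. For $y\ne z$, the *view of $y$ from $z$* consists of the side of $z$ on which $y$ lies, the label of $y$, and the image of the factor between them. For fixed $z$, this view determines $\chi^\circ(z,y)$.

Consider the positions that have the same view from $z$ as $y$ and are nearer to $z$. Call $y$ a *representative for $z$* if these positions carry at most one data value, and none carries the value of $y$. Each view has at most two representatives.

If $z'$ lies strictly between $z$ and $y$, then positions sharing the view of $y$ from $z'$ also share it from $z$. So if $y$ is a representative for $z$, it is one for $z'$. Consequently,
$$I_y=\{y\}\cup\{z: y\text{ is a representative for }z\}$$
defines a window system of bounded degree, in which adjacent positions are close.

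*The specification.* Use Lemma 12 to guess a system of this degree in which adjacent positions are close. The labels can then record whether $x\sim x+1$. With this information, $\chi$ restricted to a class is expressible in the class condition. Let $\approx$ be the equivalence generated by the close pairs with equal values. It is MSO-definable on the string, and it is contained in $\sim$.

For a conjunct $\forall x\exists y\,\chi$, guess a set of positions and check in the class condition that they have witnesses in their own class. For every other $x$, the string condition demands a close $y\not\sim x$ with $\chi^\circ(x,y)$.

For a conjunct $\forall x\forall y\,\chi$, require it in every class, and add the string condition $\forall x\forall y\,(x\approx y\vee\chi^\circ(x,y))$.

These conditions imply the conjuncts, whatever windows were guessed. For the converse, take a model and the windows defined above. If $x$ has a witness outside its class, some representative of the same view is also outside its class. This handles $\forall\exists$.

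For $\forall\forall$, suppose that $\chi^\circ(x,y)$ fails, with $x<y$; the case $y<x$ is symmetric. Then all positions sharing the view of $y$ from $x$ lie in the class of $x$. For $x\le z<y$, let $r_z$ be the nearest position sharing the view of $y$ from $z$. It is a representative for $z$, and $r_z\sim x$. We have $x\in I_{r_x}$ and $r_{y-1}=y$. For $z+1<y$ we have $z+1\le r_z\le r_{z+1}$, so $r_z\in I_{r_{z+1}}$. Hence $x\approx y$. ∎

### 3.2 The Structure of Narrow Families

Fix a surjective morphism $h:A^*\to M$ onto a finite monoid that recognises every $L\in\mathcal F$. A *block word* is a finite or infinite product of nonempty finite words, called *blocks*, that all have the same idempotent image $e$.

For a position $x$, let $\mathrm{pre}(x)$ and $\mathrm{suf}(x)$ be the images of the parts of its block strictly before and strictly after $x$. Put
$$\mathrm{far}_L(x,y)\ :\Longleftrightarrow\ \mathrm{suf}(x)\,e\,\mathrm{pre}(y)\in h(L).$$
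In a block word, call $(x,y)$ *fragile* if $L(x,y)\wedge\neg\mathrm{far}_L(x,y)$ holds for some $L\in\mathcal F$. Widths are defined as before.

The *profile* of a block lists, for each $m\in M$, the number of its positions with $\mathrm{pre}=m$ and the number with $\mathrm{suf}=m$. Two blocks are *$n$-similar* if their profiles agree after truncating the entries at $n$. We use three facts.

**(F1)** If a whole block lies strictly between $x<y$, then $L(x,y)\Leftrightarrow\mathrm{far}_L(x,y)$. So the ends of a fragile pair lie in equal or adjacent blocks.

**(F2)** If $t$ is a finite block word, the two notions of fragility agree on $t^{\mathbb Z}$, by (F1). Also, replacing any $t\in A^+$ by a power does not affect Definition 3, because the truth of $L(x,y+m|t|)$ is ultimately periodic in $m$.

**(F3)** Let $z$ lie in a block $u$ with two neighbours. The width of the cut $z$, truncated at $n$, depends only on $u$, on $z$, and on the $n$-similarity classes of the neighbours. Indeed, a fragile pair crossing $z$ has an end in $u$. An end in the left neighbour matters only through $\mathrm{suf}$, and an end in the right neighbour only through $\mathrm{pre}$.

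**Lemma 14.**

1. *If $\mathcal F$ is narrow with bound $K$, there is $B$ such that any $B$ consecutive blocks of a block word contain a position whose cut has width at most $K$.*
2. *If $\mathcal F$ is not narrow, some block word of length $\omega$ has widths tending to infinity.*

*Proof.* (1) Let $B=N^2+2$, where $N$ is the number of $(K+1)$-similarity classes. Given consecutive blocks $t_1,\dots,t_B$, there are $i<j<B$ with $t_i$ similar to $t_j$ and $t_{i+1}$ similar to $t_{j+1}$. In $(t_{i+1}\cdots t_j)^{\mathbb Z}$, every block has neighbours similar to its original ones. This periodic word has a cut of width at most $K$. By (F2) and (F3), so does the original stretch.

(2) Choose $t_n$, with idempotent image, such that all cuts of $t_n^{\mathbb Z}$ have width at least $n$. Passing to a subsequence, assume that the images are equal, and that each entry of the profile is constant or strictly increasing in $n$. For $n\ge3$, the blocks $t_{n-1},t_n,t_{n+1}$ are then $(n-2)$-similar. By (F3), in $t_1t_2\cdots$ the cuts at positions of $t_n$ have width at least $n-2$. ∎

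**Definition 15 (Description).** A *$k$-description* of $w\in A^+\cup A^\omega$ gives each position a label in $[k]$, a level in $\{0,\dots,k\}$, and a set of signals contained in $[k]$. It also gives a window system of degree $k$ and, for each $L\in\mathcal F$, a formula $\theta_L(x,y)$. This formula is a positive Boolean combination of conditions on the labels of $x,y$ and of the following atoms, for $i\in[k]$:
$$N_i(x,y):\ \max_{x\le z<y}\mathrm{lev}(z)<i,\qquad\qquad W_i(x,y):\ i\in\bigcup_{x\le z<y}\mathrm{sig}(z).$$
We require $L(x,y)\Leftrightarrow\theta_L(x,y)$ for all $x<y$ that are not close.

A $k$-description restricts to every factor. For fixed $k$ there are finitely many formulas $\theta_L$, up to propositional equivalence.

**Proposition 16.** *If $\mathcal F$ is narrow, there is $k$ such that every word in $A^+\cup A^\omega$ has a $k$-description.*

*Proof.* We first describe how to glue descriptions. Suppose a word is divided into consecutive *pieces*, each with an $m$-description. Keep their windows, levels and signals, with one change. At the last position of each piece that has a successor, set the level to $m+1$ and add the signal $m+1$ or $m+2$, alternately.

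This does not affect pairs inside a piece. Now $N_{m+1}(x,y)$ says that $x,y$ lie in the same piece. The formula $W_{m+1}\wedge W_{m+2}$ says that a whole piece lies strictly between them.

Let the new label of a position record its old label, the formulas $\theta_L$ of its piece, and the parity of the index of its piece. Let it also record the images of the parts of its piece before and after it; an infinite part gets an arbitrary value. We define two formulas.

- $\mathrm{same}_L(x,y)$ is the conjunction of $N_{m+1}(x,y)$ and the formula $\theta_L$ recorded at $x$. For a pair that is not close, it holds exactly when the pair lies in one piece and satisfies $L$.
- $\mathrm{adj}_L(x,y)$ says that the parities differ, and that the image after $x$ times the image before $y$ lies in $h(L)$. This is a condition on labels. It fails inside a piece, and agrees with $L(x,y)$ on consecutive pieces.

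We apply this in two cases. In both, the size of the new description is bounded in terms of the old size and $\mathcal F$ alone.

*Products of two words.* Use the two words as pieces and take $\theta_L=\mathrm{same}_L\vee\mathrm{adj}_L$.

*Block words of finite length or length $\omega$.* Suppose all blocks have $k$-descriptions, and take $K,B$ from Lemma 14. Group the blocks consecutively, $B+1$ at a time. In the last $B$ blocks of each complete group, choose a position whose cut has width at most $K$. Divide the word into pieces at these cuts.

Each piece is a factor of a product of at most $2B+2$ blocks. By the previous case, it has an $m$-description with $m$ bounded in terms of $k$. Each piece between two chosen cuts contains a whole block. Glue the pieces as above.

For each chosen cut $z$, take a maximal family of disjoint fragile pairs crossing it. Its at most $2K$ endpoints meet every fragile pair crossing $z$. They lie in the block of $z$ or a neighbouring block. Enlarge their windows to include these at most three blocks. The degree grows by at most $6K$ in total, and *every fragile pair with ends in different pieces is now close*.

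Add $\mathrm{pre}$ and $\mathrm{suf}$ to the labels, and put
$$\theta_L=\mathrm{same}_L\ \vee\ \Big(\mathrm{far}_L\wedge\big(\mathrm{adj}_L\vee(W_{m+1}\wedge W_{m+2})\big)\Big).\tag{1}$$
Let $x<y$ be a pair that is not close. There are three possibilities.

- If $x,y$ lie in one piece, (1) reduces to $\mathrm{same}_L$, and hence to $L(x,y)$.
- If they lie in consecutive pieces, (1) reduces to $\mathrm{far}_L\wedge L$. This equals $L(x,y)$ because the pair is not fragile.
- Otherwise, (1) reduces to $\mathrm{far}_L$. This equals $L(x,y)$ by (F1).

Simon's theorem [18] gives every nonempty finite word a factorisation tree of height at most $9|M|$. Its leaves are letters, and each inner node is either a product of two words or a block word whose blocks are its children. Induction on the height gives a common bound for all finite words.

By Ramsey's theorem, every $\omega$-word is a finite word followed by a block word. One more application of each case completes the proof. ∎

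### 3.3 From Specifications to Deadline Automata

**Proposition 17.** *If $\mathcal F$ is narrow, every $\mathcal F$-specification is effectively equivalent to a deadline automaton.*

*Proof.* Take $k$ from Proposition 16. Extend the labelling by a $k$-description of the $A$-word, with the formulas $\theta_L$ written at every position. Add the labels and conditions of Lemma 12 for its windows. Whenever $z\in I_x$, record at $z$, on the track of $I_x$, the truth values of all atoms $L(x,z)$ and $L(z,x)$. Correctness of the description and of these records is an MSO condition on the string.

In the class condition, replace $L(x,y)$ by the statement that $x<y$ and one of the following holds:

- the pair is close and the recorded value is true;
- the pair is not close and $\theta_L(x,y)$ holds.

By Lemma 12(2), the only atoms that still refer to positions outside the class are $N_i$ and $W_i$. They occur positively.

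Now guess labels $\mathrm{dl}$ and $\mathrm{wait}$. Replace $N_i(x,y)$ by "every class member $u\in[x,y)$ has $\mathrm{dl}(u)\le i$". Replace $W_i(x,y)$ by "some class member $u\in[x,y)$ has $i\in\mathrm{wait}(u)$". Both conditions of the specification are now plain MSO sentences, and they define $G$ and $C$.

Under (iii) of Definition 7, each replacement implies the atom it replaces. By positivity, every accepted word satisfies the specification.

Conversely, for each $u$ with class successor $v$, choose
$$\mathrm{dl}(u)=1+\max_{u\le z<v}\mathrm{lev}(z),\qquad \mathrm{wait}(u)=\bigcup_{u\le z<v}\mathrm{sig}(z).$$
Then (iii) holds, and the replacements are equivalent to the atoms. So every model is accepted. ∎

## 4 Decidability and Undecidability Results

### 4.1 Decidability for Narrow Families

**Theorem 18.** *If $\mathcal F$ is narrow, satisfiability is Ackermann-complete for $\mathrm{EMSO}^2[\widetilde{\mathcal F}^+]$, for $\mathrm{EMSO}^2[\mathcal F^+]$ and for $\mathcal F$-specifications, both on finite and on infinite data words.*

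*Proof.* For fixed $\mathcal F$, the translations of Propositions 13 and 17 are primitive recursive. Theorem 9 gives the upper bound.

Reachability in vector addition systems is Ackermann-hard [7, 12]. It reduces to satisfiability on finite data words without regular predicates [4]. This in turn reduces to satisfiability on infinite words, by relativising the sentence to a marked nonempty finite prefix. ∎

In particular, full monadic second-order quantification inside a class does not raise the complexity.

### 4.2 Undecidability for All Other Families

Assume that $\mathcal F$ is not narrow. Fix the block word $w$ of Lemma 14(2), with idempotent $e$. A *chain* is an infinite sequence of fragile pairs $(x_i,y_i)$ of $w$ such that
$$x_i<x_{i+1}\le y_i<x_{i+2}\qquad\text{for all }i\ge1.$$
One chain will carry one unit of a counter.

**Lemma 19.** *The word $w$ has infinitely many chains with pairwise disjoint sets of positions.*

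*Proof.* Let $E$ be a set of fragile pairs for which the widths, computed using only $E$, tend to infinity. Initially $E$ contains all fragile pairs. Choose $y_0$ such that every cut $z\ge y_0$ is crossed by a pair of $E$.

Given $y_{i-1}$, choose a pair $(x_i,y_i)\in E$ crossing the cut $y_{i-1}$, with $y_i$ as large as possible. The maximum exists by (F1). Then
$$(x,y)\in E\ \text{ and }\ x\le y_{i-1}\quad\Longrightarrow\quad y\le y_i.\tag{2}$$
In particular $x_i\le y_{i-1}<x_{i+1}$, so we obtain a chain.

Let $y_i\le z<y_{i+1}$ with $i\ge1$. By (2), every pair of $E$ crossing $z$ has both ends in $(y_{i-1},y_{i+2}]$. This interval contains at most six positions of the chain. Delete from $E$ all pairs that meet the chain. The widths from $y_1$ onwards drop by at most six, so they still tend to infinity. The construction can therefore be repeated indefinitely. ∎

**Theorem 20.** *If $\mathcal F$ is not narrow, satisfiability of $\mathrm{EMSO}^2[\widetilde{\mathcal F}^+]$ and of $\mathrm{EMSO}^2[\mathcal F^+]$ is $\Sigma^0_1$-complete on finite data words and $\Sigma^1_1$-complete on infinite data words.*

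*Proof.* Finite models can be enumerated. An infinite model is a tuple of relations on $\mathbb N$ satisfying an arithmetical condition. This gives the upper bounds.

For hardness, take a nondeterministic two-counter machine, started with zero counters, with a distinguished state $q_f$. Reaching $q_f$ with zero counters is $\Sigma^0_1$-hard [14]. Having a run that visits $q_f$ infinitely often is $\Sigma^1_1$-hard [1].

Our sentence gives each position a *sort* in $\{0,1,2\}$ and at most one transition of the machine. It states the following.

1. The $A$-word is a block word with idempotent $e$. Its blocks are marked, and $\mathrm{pre}$ and $\mathrm{suf}$ are recorded correctly.
2. The transitions form a path from the initial state. The path ends in $q_f$ in the finite case, and visits $q_f$ infinitely often in the infinite case.
3. A block containing a zero test of counter $c$ contains no position of sort $c$.
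4. Sorts are constant on classes. For $c\in\{1,2\}$, the increments of $c$ are exactly the first positions of classes of sort $c$. The decrements of $c$ are exactly their last positions.
5. There are unary predicates $O_b,C_b,U_b$ for $b\in\{0,1\}$. Every position of nonzero sort with a class successor satisfies $U_0\vee U_1$, and for all $x$ and $b$,
$$U_b(x)\to\neg C_b(x)\wedge\big(O_b(x)\vee\exists y\,(y\oplus1=x\wedge U_b(y))\big),$$
$$O_b(x)\to\exists y\,\Big(C_b(y)\wedge\bigvee_{L\in\mathcal F}\big(\widetilde L(x,y)\wedge\neg\mathrm{far}_L(x,y)\big)\Big).$$

Conditions 1–3 are regular, so they are expressed with two variables by guessing a run of an automaton. The formula $\mathrm{far}_L$ only inspects unary labels. Hence the sentence belongs to $\mathrm{EMSO}^2[\widetilde{\mathcal F}^+]$.

*From a model to a run.* Let $z\oplus1=z'$ in a class of nonzero sort, and choose $b$ with $U_b(z)$. Following class predecessors, we reach some $x\le z$ with $O_b(x)$, such that no class member in $[x,z]$ satisfies $C_b$. The witness $y$ for $x$ therefore satisfies $y\ge z'$, and $(x,y)$ is fragile. By (F1), no whole block lies strictly between $z$ and $z'$.

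By condition 4, the number of increments of $c$ minus the number of its decrements in a prefix equals the number of classes of sort $c$ that have begun and not ended. It is therefore nonnegative. It is zero at each zero test of $c$, since otherwise, by condition 3, a class of sort $c$ would skip the block of the test. It is also zero at the end of a finite word. So the transitions form a run of the required kind.

*From a run to a model.* Use the word $w$ and the chains of Lemma 19. Place the transitions of the run at increasing positions, as follows.

- For an increment of $c$, take an unused chain and a sufficiently late $x_i$ on it. Place the transition at $x_i$, and call the chain *active for $c$ from index $i$*.
- For a decrement of $c$, take a chain active for $c$, say from index $i$. Place the transition at a sufficiently late $y_j$ with $j\ge i$. Make $\{x_l,y_l:i\le l\le j\}$ a class of sort $c$, and deactivate the chain.
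- For a zero test of $c$, no chain is active for $c$. Place the test in a block lying after all earlier transitions, and resume after that block.

A chain that stays active for $c$ forever yields the infinite class $\{x_l,y_l:l\ge i\}$ of sort $c$. All remaining positions form singleton classes of sort $0$. Conditions 1–4 now hold.

For each pair $(x_l,y_l)$ used in a class, let $b=l\bmod2$. Put $O_b$ on $x_l$, put $C_b$ on $y_l$, and put $U_b$ on the class members in $[x_l,y_l)$. The inequalities $x_{l+1}\le y_l<x_{l+2}$ give condition 5. For a finite run, keep a sufficiently long prefix consisting of whole blocks. ∎

### 4.3 Deciding the Criterion

**Proposition 21.** *Narrowness is decidable.*

*Proof.* Fix an idempotent $e\in M$. For nonempty $t$ with $h(t)=e$, consider the block word $ttt$. Let $f_e(t)$ be the least size of a set $X$ of its positions such that, for some $z$ in the middle block, $X$ meets every fragile pair crossing $z$. By (F1) and König's matching theorem, $f_e(t)$ is the least width of a cut of $t^{\mathbb Z}$. By (F2), $\mathcal F$ is narrow exactly when every $f_e$ is bounded.

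Encode $X$ by three bits on each position of $t$, and $z$ by a fourth. The valid encodings form an MSO-definable, hence effectively regular, language. Take an automaton for it, erase the bits, and charge each transition the number of elements of $X$ that it encoded. Then $f_e(t)$ is the least cost of an accepting run on $t$. Whether such a function is bounded on its domain is decidable by Hashiguchi's limitedness theorem [11]. ∎

Theorem 5 follows from Theorems 18 and 20 and Proposition 21.

### 4.4 Ordered Semigroups

*Proof of Theorem 6.* Suppose that $s_1,\dots,s_n$ is a cycle without a pivot, with idempotents $e_i$. Over the alphabet $S$, consider the word
$$t=e_1^m\,s_1\,e_2^m\,s_2\cdots e_n^m\,s_n .$$
In $t^{\mathbb Z}$, let $x$ lie in a displayed run $e_i^m$, and let $y$ lie in the next one. The factor between them has value $s_i$. Moving $y$ by $r|t|$ changes the value to $(s_i\cdots s_{i+n-1})^rs_i$. As $s_i$ is not a pivot, the upward closure of $\{s_i\}$ shows that $(x,y)$ is fragile.

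Every cut has at least $\lfloor m/2\rfloor$ positions of some run on its left, and as many positions of the next run on its right. So all widths are at least $\lfloor m/2\rfloor$, and $\mathcal F_S$ is not narrow.

Conversely, suppose that every cycle has a pivot, and put $N=|S|+1$. Given $t$, replace it by $t^N$ and write it as $c_1\cdots c_n$ with $|c_i|=N$. Two nonempty prefixes of $c_i$ have the same value. Hence $c_i=u_iv_i$, where $u_i$ is nonempty and $\eta(u_i)e_i=\eta(u_i)$ for some idempotent $e_i$. The elements $s_i=e_i\,\eta(v_iu_{i+1})\,e_{i+1}$ form a cycle, and for $j\ge i$,
$$\eta(u_i)\,s_i\cdots s_j=\eta(u_iv_i\cdots u_jv_ju_{j+1}).$$

Let $s_i$ be a pivot, and let $J$ be the interval occupied by one copy of $u_iv_iu_{i+1}$ in this factorisation of $t^{\mathbb Z}$. If $J$ lies strictly between $x$ and $y$, the factor between them has value $p\,\eta(u_i)\,s_i\,q$ for some $p,q\in S^1$. Moving $y$ by a large factorial multiple of $|t|$ gives the value
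$$p\,\eta(u_i)\,(s_i\cdots s_{i+n-1})^\pi s_i\,q,$$
which is at least as large. So $(x,y)$ is not fragile.

Every fragile pair crossing the cut at the first position of $J$ therefore has an end in $J$. This cut has width at most $2N$. ∎

**Corollary 22.** *Let $M$ be a finite monoid, and allow its predicates in both polarities, guarded or not. On finite or infinite data words, satisfiability is decidable if and only if $M$ is a union of groups whose two-sided ideals are linearly ordered.*

*Proof.* Order $M$ by equality. Pivots for cycles of length one give $s=s^\pi s$, so $M$ is a union of groups. Pivots for cycles of length two give $s\le_{\mathcal J}t$ or $t\le_{\mathcal J}s$, so the ideals are linearly ordered.

Conversely, in a union of groups Green's relation $\mathcal J$ is a congruence and the quotient is a semilattice [6]. Here that semilattice is linearly ordered. Given a cycle, choose a $\mathcal J$-least term $s_i$ and put $f=(s_i\cdots s_{i+n-1})^\pi$. Then $f\mathrel{\mathcal J}s_i$ and $f\le_{\mathcal R}s_i$, so $f\mathrel{\mathcal R}s_i$ by finiteness. As $f$ is idempotent, $fs_i=s_i$. ∎

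**Remark 23.** The aperiodic monoids satisfying this criterion are exactly the linear bands. The main theorem of [9] asserts undecidability for every monoid that is not a linear band. That direction needs aperiodicity: its proof obtains a nontrivial nilpotent divisor from a non-idempotent element, which is impossible in a group. Indeed, group predicates can be eliminated by guessing the image of every prefix.

A *group language* is a language recognised by a finite group. A *polynomial of group languages* is a finite union of products $L_0a_1L_1\cdots a_nL_n$, where the $L_i$ are group languages and the $a_i$ are letters. Pin [15] proved that a regular language has this form exactly when its image $P$ in its syntactic monoid satisfies $st\in P\Rightarrow set\in P$ for all $s,t$ and all idempotents $e$.

**Corollary 24.**

1. *Adding finitely many polynomials of group languages to a narrow family leaves it narrow.*
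2. *Let $\mathbf V$ be a class of finite ordered monoids closed under direct products. The logic $\mathrm{EMSO}^2[\mathcal F_M^+]$ is decidable for all $M\in\mathbf V$ if and only if $1\le e$ for every idempotent $e$ of every $M\in\mathbf V$.*

*Proof.* (1) For large $n$, moving $y$ by $n!\,|t|$ appends a factor with idempotent image. By Pin's theorem, a polynomial of group languages creates no fragile pair.

(2) If $1\le e$ for all idempotents, every term of every cycle is a pivot. If $1\not\le e$ in $M$, then the cycle $(e,1),(1,e)$ of $M\times M$ has no pivot. ∎

For unordered monoids, cycles of length at most two decide the criterion. For ordered monoids, no fixed length does.

**Example 25.** For $n\ge2$, let $T_n$ be the set of factors of length at least two of $(a_1\cdots a_n)^{\mathbb Z}$. Let $M_n$ be its syntactic monoid. Put $u\le v$ if every context that sends $u$ outside $T_n$ also sends $v$ outside $T_n$. The cycle $a_1,\dots,a_n$ has no pivot, so the logic of $M_n$ is undecidable.

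However, every shorter cycle has a pivot. Represent it by words $w_1,\dots,w_m$ with $m<n$, which we may assume are not all empty. If some power of $w_1\cdots w_m$ is not a factor of the periodic word, the right side of the pivot inequality is the greatest element of $M_n$. Otherwise $n$ divides $|w_1\cdots w_m|$, so some $w_i$ has length at least two. Both sides of its inequality are then represented by words of $T_n$ with the same first letter and the same last letter. Hence they are equal in $M_n$.

## 5 Expressiveness

We show that the new decidable logics cannot all be translated into decidable logics with unrestricted negation, even by changing the predicates.

Let $D$ be the set of finite data words over $A=\{a,c\}$ in which any two distinct positions of a class have at least two $a$'s strictly between them.

**Proposition 26.** *The language $D$ is definable in $\mathrm{EMSO}^2[\widetilde{\mathcal F}^+]$ for a narrow family $\mathcal F$. It is not definable in $\mathrm{EMSO}^2[\mathcal F^+]$ for any narrow family closed under complement.*

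*Proof.* The language $L=A^*aA^*aA^*$ has no fragile pairs, and $\forall x\forall y\,(x\oplus1=y\to\widetilde L(x,y))$ defines $D$.

Now suppose that $D$ is defined using a narrow family closed under complement. For such a family, a pair $x<y$ that is not fragile satisfies $L\Leftrightarrow\mathrm{far}_L$. So (1) can be replaced by $\mathrm{same}_L\vee(\mathrm{far}_L\wedge\neg N_{m+1})$, and signals become unnecessary.

Follow the proofs of Propositions 13 and 17, stopping before deadlines are guessed. Membership in $D$ is then witnessed by a labelling, with levels, over a fixed finite alphabet. The labelling satisfies a string condition and a class condition. The class condition sees only the labels of the class and the maximal level between each two consecutive members.

Consider a word $Z_0Z_1\cdots Z_{n+1}$, where $Z_j=R_j\,a\,S_j$ and $R_j,S_j\in c^*$. For all $1\le i<j\le n$, let it have a two-element class $E_{ij}$, with one position in $S_{i-1}$ and one in $R_{j+1}$. Let all other classes be singletons. This word belongs to $D$. Fix a witnessing labelling, and let $\ell_j$ be the maximal level in $Z_j$.

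For any $m$, if $n$ is large enough, some interval of indices attains its maximum $\ell$ of the $\ell_j$ at least $m+2$ times. This follows by induction on the number of levels. Let $H$ consist of the indices of that interval attaining $\ell$, except the first and the last. For $i\le j$ in $H$, every interval from $S_{i-1}$ to $R_{j+1}$ has maximal level $\ell$.

For large $m$, Ramsey's theorem gives $i<j<l$ in $H$ such that $E_{ij}$ and $E_{jl}$ carry the same pair of labels. Exchange their second positions. The labelled string is unchanged, and the class condition cannot distinguish the new classes from the old ones. So the new word belongs to $D$. But one of its classes joins $S_{j-1}$ to $R_{j+1}$, with only one $a$ in between. This is a contradiction. ∎

## 6 Conclusion

Narrowness determines the complexity of two-variable logic for every finite family of regular predicates and every choice of polarities. The frontier is the same for guarded and unguarded predicates, and the same for finite and infinite words. It does depend on polarity, so its algebraic form uses ordered semigroups.

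Our lower bound uses both successor relations, and our upper bound concerns binary predicates on words. We do not classify weaker signatures, predicates of higher arity, or data trees.
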